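\documentclass[aps,pre,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Convergent Perturbation of Chaos with Pruned Cycle Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Lan proposed to expand chaotic averages in a parameter while keeping only the cycles that exist at the target value. When the grammar changes, their argument covers a finite set of cycles and gives no range of validity. We prove that the untruncated zeta function is analytic beyond its leading zero, uniformly over all nearby pruning rules. If that zero is simple, the scheme converges exponentially in both the cycle length and the Taylor order, whether cycles are created or destroyed. We verify the hypotheses for every Lozi map in Misiurewicz's region and on its crisis line, with no assumption on the grammar. This proves that the cycle expansion of the Lozi attractor converges to the natural average, at an explicit rate that is optimal in the tent-map limit. All these attractors are reached by a convergent expansion about the full tent map.
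\end{abstract}

\maketitle

\section{Introduction}

Long-time averages in a chaotic system can be computed from its unstable periodic orbits, or cycles. The cycles are collected in a dynamical zeta function whose leading zero encodes the averages, and a cycle expansion approximates this zero with the short cycles alone~\cite{AAC}. The approximation converges exponentially if the zeta function is analytic on a disc that extends past the zero.

For hyperbolic systems with a finite Markov partition, such a continuation and its analytic dependence on parameters are classical~\cite{Ruelle,PP}, and they have been used to compute the response to perturbations~\cite{PV}. Typically, however, the grammar is infinite. A continuation is then known for piecewise monotone interval maps~\cite{BK} and piecewise affine expanding maps~\cite{BuK}. Without weights, it is known for subshifts of quasi-finite type~\cite{Buzzi} and for the hyperbolic cycles of $C^\infty$ surface diffeomorphisms~\cite{LT}. These results do not treat the Lozi map, which has both a contracting direction and a singular line. Its natural measure and transfer operator are well understood~\cite{Mis,CL,Young,DL,BG}, but we know of no proof that its cycle expansion converges when the grammar is infinite.

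A changing grammar also makes averages rough functions of the parameters. Linear response fails in transversal families of tent-like maps~\cite{BS}. For Lozi maps the response is H\"older with every exponent below one~\cite{DL}, and a formal derivative has been obtained under a mixing conjecture~\cite{Wormell}. Cao and Lan~\cite{CaoLan} proposed a way around this roughness: select the cycles that exist at the target parameter, continue them to a base parameter, and expand there. They observed that a finite truncation is analytic, and they tested the scheme numerically on interval maps and Lozi maps. They required that no cycle be created on the way to the target, and they left the range of validity open.

In this paper we remove the truncation and prove that the scheme converges. Theorem~\ref{thm:main} gives analyticity on a domain that is the same for all nearby targets, together with an error bound. Creation of cycles is allowed. Theorem~\ref{thm:lozi} verifies all hypotheses for the Lozi family, gives an explicit disc of analyticity, and identifies the result with the time average of almost every bounded orbit. Corollary~\ref{cor:global} gives an explicit range of validity that contains the whole Lozi example of Ref.~\cite{CaoLan}.

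The proof writes the infinite pruning rule as a renewal process with finitely many states. Its main estimate says that a close approach to the fold nearly determines the symbols that follow. Several ingredients are borrowed. The coding by formal orbits is Ishii's~\cite{Ishii}, who used it to prove the pruning front conjecture~\cite{CGP} for Lozi maps. Splitting a weight into positive finite-range terms follows the regenerative representations of Lalley and Kalikow~\cite{Lalley,Kalikow}. The identification of the natural measure adapts arguments of Ledrappier~\cite{Led}, Misiurewicz~\cite{Mis} and Hopf.

Sect.~\ref{sec:pot} recalls periodic orbit theory and the coding. Sect.~\ref{sec:scheme} states and proves the general result, Sect.~\ref{sec:examples} treats Lozi and tent maps, and Sect.~\ref{sec:summary} summarizes. The appendices contain the remaining proofs.

\section{Periodic Orbit Theory and Symbolic Dynamics}\label{sec:pot}

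\subsection{Periodic Orbit Theory}

Let $\sigma$ be the shift on $\Sigma=\{-1,1\}^{\mathbb Z}$, and let $X\subset\Sigma$ be closed and invariant. Let $\phi,\psi$ be H\"older functions on $\Sigma$, and write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ\sigma^j$. The inverse zeta function is
\begin{equation}\label{eq:zeta}
F=\prod_\omega\left(1-z^{n_\omega}e^{S_{n_\omega}(\phi+\beta\psi)(\omega)}\right)
=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}Z_n\Big),\qquad
Z_n=\sum_{s\in X,\ \sigma^ns=s}e^{S_n(\phi+\beta\psi)(s)} ,
\end{equation}
where $\omega$ runs over the prime cycles of $X$ and $n_\omega$ is the period. The cycle expansion $F^N$ is the Taylor polynomial of $F$ of degree $N$ in $z$. It involves only cycles with $n_\omega\le N$.

We use the following standard facts for real $\phi,\psi$~\cite{Ruelle,PP}. Let $[u]\subset\Sigma$ be the cylinder of a word $u$, and put
\[
\Theta_n(X,\phi)=\sum_{u}\sup_{[u]}e^{S_n\phi},
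\]
the sum being over the words of length $n$ that occur in $X$. This sequence is submultiplicative, and its exponential growth rate is the pressure $P(X,\phi)$. The pressure is the maximum of $h(\mu)+\int\phi\,d\mu$ over invariant probability measures on $X$, where $h$ is the entropy. The maximizers are the equilibrium states. If $P(X,\phi+\beta\psi)$ is differentiable at $\beta=0$, the derivative equals $\int\psi\,d\mu$ for each equilibrium state $\mu$. Finally, if $X$ is of finite type, then $\limsup n^{-1}\log Z_n=P(X,\phi+\beta\psi)$.

\subsection{Symbolic Dynamics}

Our guiding example is the Lozi map
\begin{equation}\label{eq:lozi}
f(x,y)=(1-a|x|+by,\;x),\qquad p=(a,b),
\end{equation}
which reduces to a tent map at $b=0$. Given $s\in\Sigma$, replace $|x_j|$ by $s_jx_j$ to obtain
\begin{equation}\label{eq:rec}
x_{j+1}=1-as_jx_j+bx_{j-1}.
\end{equation}
On the complex domain $\Omega=\{|a|>1+|b|\}$ this recurrence has a unique bounded solution $x_j(s,p)=x_0(\sigma^js,p)$, called the formal orbit of $s$ (App.~\ref{app:complex}). At a real parameter $q$ the formal orbit is a true orbit exactly when $s$ belongs to
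\begin{equation}\label{eq:X}
X_q=\{s\in\Sigma:\ s_jx_j(s,q)\ge0\ \text{for all }j\}.
\end{equation}
A cycle is created or destroyed when one of its points crosses the fold $x=0$. Its formal orbit passes analytically through this event.

\section{Perturbation Scheme}\label{sec:scheme}

\subsection{The Perturbed Model}

We keep only the features of this example that the proof needs. Let $x_0(s,p)$, $\phi(s,p)$ and $\psi(s,p)$ be bounded functions, holomorphic for $p$ in a complex neighborhood of a real point $p_*$, and real for real $p$. Put $x_j(s,p)=x_0(\sigma^js,p)$ and define $X_q$ by Eq.~(\ref{eq:X}). Given $\chi_+,\chi_->0$, the \emph{window} with center $j\in\mathbb Z$ and level $k\ge0$ is the real interval
\[
I(j,k)=[\,j-k/\chi_-,\ j+k/\chi_+\,].
\]
Its length is $\ell k$, where $\ell=1/\chi_++1/\chi_-$. The first two hypotheses hold uniformly in the parameter.

\begin{itemize}
\item[(H1)] \emph{Hyperbolicity.} Changing $s$ outside $I(0,k)$ changes $x_0$, $\phi$ and $\psi$ by at most $Ce^{-k}$.
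\item[(H2)] \emph{Transversality to the fold.} There is $\bar\chi\ge\chi_+$ such that, at real parameters, if $j\ge1$ and $s,s'$ agree on $[-k/\chi_-,j)$, then
\[
|x_j(s)-x_j(s')|\le Ce^{\bar\chi j}\left(|x_0(s)-x_0(s')|+e^{-k}\right).
\]
\end{itemize}

Write $X_*=X_{p_*}$, $\phi_*=\phi(\cdot,p_*)$, $P_*=P(X_*,\phi_*)$ and $z_*=e^{-P_*}$. The largest frequency of exact hits of the fold is
\[
d=\lim_{n\to\infty}\frac1n\max_{s\in X_*}\#\{0\le j<n:\ x_j(s,p_*)=0\},
\]
and the limit exists by subadditivity. The last hypothesis concerns $p_*$ only.

\begin{itemize}
\item[(H3)] \emph{Pressure gap.} $\gamma=P_*-\max_\Sigma\phi_*-d\log2>0$.
\end{itemize}

We put $\alpha_*=\min(1,\gamma/\bar\chi)$. Nothing is assumed about the grammar of $X_q$ or about the direction in which it changes.

\subsection{Analyticity in the Complex Plane}

The parameter plays two roles, which we separate. Let $F_q(z,\beta,p)$ be the function (\ref{eq:zeta}) with the cycles of $X_q$ and the weights at $p$. Thus $q$ is the real target, and $p$ is the complex variable in which one expands.

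\begin{theorem}\label{thm:main}
Assume (H1)--(H3). Fix $0<\alpha<\alpha_*$ and put $R=e^{\alpha/\ell}$. There are $r,C>0$ such that the following holds for all real $q,q'$ and complex $p$ within distance $r$ of $p_*$, and all $|\beta|<r$.

(a) $F_q$ is holomorphic in $(z,\beta,p)$ and bounded by $C$ for $|z|<Rz_*$. The point $z_*$ is a zero of $F_{p_*}(\cdot,0,p_*)$. Its order is at most the number of ergodic equilibrium states of $\phi_*$ on $X_*$ for which $\log|x_0|$ is integrable.

Suppose from now on that this zero is simple.

(b) $F_q$ has exactly one zero $z_q(\beta,p)$ in a fixed disc about $z_*$. For real $\beta,p$ it equals $e^{-P(X_q,\phi+\beta\psi)}$. The average
\[
\cA(p,q)=-\partial_\beta\log z_q(\beta,p)\big|_{\beta=0}
\]
is holomorphic in $p$ and bounded by $C$, and $|\cA(p,q)-\cA(p,q')|\le C|q-q'|^\alpha$. In particular, $\cA(q,q)$ is the equilibrium average of $\psi$ at the parameter $q$.

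(c) For large $N$, define $\cA^N(p,q)$ in the same way from $F_q^N$. Let $\cA^{N,K}(p_0,q)$ be the Taylor polynomial of degree $K$ of $\cA^N(\cdot,q)$ about $p_0$, evaluated at $p=q$. If $p_0$ and $q$ are within $r/8$ of $p_*$, then
\begin{equation}\label{eq:error}
|\cA^{N,K}(p_0,q)-\cA(q,q)|\le C\left[R^{-N}+\left(\frac{2|q-p_0|}{r}\right)^{K+1}\right].
\end{equation}
\end{theorem}

The quantity $\cA^{N,K}$ is the output of the scheme of Ref.~\cite{CaoLan}, with its contour integrals evaluated exactly. The essential point is that $r$ depends neither on $N$ nor on $q$. The physical average is the diagonal of a function that is analytic in $p$ and H\"older in $q$, so the theorem is consistent with the failure of linear response.

\subsection{Perturbation in the Presence of Pruning}

For the proof we allow a tolerance $\rho\ge0$ in the pruning rule. Put
\[
c(s)=s_0x_0(s,q)+\rho,\qquad X_{q,\rho}=\{s:\ c(\sigma^js)\ge0\text{ for all }j\},\qquad g=e^{\phi_*}.
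\]
The following estimate, proved in App.~\ref{app:count}, shows that approaches to the fold are exponentially costly.

\begin{lemma}\label{lem:count}
Given $\delta,B'>0$, there are a constant $C_1$ and a neighborhood of $(q,\rho)=(p_*,0)$ in which the following holds. Let $T=[t_0,t_0+n)$ with $n\in\mathbb N$, and let $I(j_i,k_i)$, $1\le i\le m$, be windows in the closure of $T$. Let $Y$ be the set of $s\in X_{q,\rho}$ with $c(\sigma^{j_i}s)\le B'e^{-k_i}$ for every $i$. Then
\[
\sum_{u\in Y|_T}\ \sup_{s\in[u]}\prod_{j\in T\cap\mathbb Z}g(\sigma^js)
\le C_1^{m+1}\exp\Big(n(P_*+\delta)-\frac{\gamma}{\ell\bar\chi}\Big|\bigcup_iI(j_i,k_i)\Big|\Big).
\]
\end{lemma}

Fix $\alpha_1\in(\alpha,\alpha_*)$, put $R_1=e^{\alpha_1/\ell}$, and choose $\delta>0$ with $5\delta<(\alpha_*-\alpha_1)/\ell$. Let $G=e^{\phi+\beta\psi}$, and take $(\beta,p)$ so close to $(0,p_*)$ that $|G|\le e^\delta g$. By (H1) there is $B$ such that changing $s$ outside $I(0,k)$ changes $c$ and $G$ by at most $Be^{-k}$. Choose $B'$ larger than $9B$ and than the Lipschitz constant of $x_0$ in $q$. A large integer $L$ will be fixed last.

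\emph{Splitting the weight.} Let $s^{(k)}$ equal $s$ on $I(0,k)$ and $1$ elsewhere. Let $\kappa(s)$ be the first integer $k\ge L$ with $c(s^{(k)})>2Be^{-k}$. It is the first level at which the window certifies that the site $0$ is admissible. It is finite exactly when $c(s)>0$, and
\begin{equation}\label{eq:kappa}
c(s)>Be^{-\kappa(s)}\ \text{ if }\kappa(s)<\infty,\qquad c(s)\le9Be^{-\kappa(s)}\ \text{ if }L<\kappa(s)<\infty .
\end{equation}
Put $G_k(s)=G(s^{(k)})-2Be^{-k}$ and, for integers $k\ge L$,
\[
w_k(s)=\begin{cases}0,&k<\kappa(s),\\ G_k(s),&k=\kappa(s),\\ G_k(s)-G_{k-1}(s),&k>\kappa(s).\end{cases}
\]
The function $w_k$ depends only on the symbols in $I(0,k)$ and is holomorphic in $(\beta,p)$. We have $|G_k-G|\le3Be^{-k}$ and $|G_k-G_{k-1}|\le7Be^{-k}$. Hence, for large $L$,
\begin{equation}\label{eq:split}
\sum_kw_k=G\,\mathbf 1_{\{c>0\}},\qquad \sum_k|w_k|\le|G|+8Be^{-L}\le e^{2\delta}g .
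\end{equation}
If $G=g$ and $L$ is large, then $w_k(s)>0$ for all $k\ge\kappa(s)$, because $2(e-1)>e$.

\emph{Blocks.} A \emph{labeling} of $s$ assigns an integer $k_j\ge L$ to each site $j$, and the site then carries the weight $w_{k_j}(\sigma^js)$. The window $I(j,k_j)$ is \emph{long} if $k_j>L$. A half-integer that lies in no long window is a \emph{cut}. Fix an integer $m_0>\ell L$. The \emph{state} at a cut is the word formed by the $2m_0$ nearest symbols.

A \emph{block} of length $n$ is the piece between consecutive cuts $t$ and $t+n$, taken up to translation. Precisely, it consists of a word on $(t-m_0,t+n+m_0)$ that occurs in $X_{q,\rho}$, and of labels on $(t,t+n)$ whose long windows lie in $(t,t+n)$ and cover all half-integers there. These data determine the product of the $n$ weights, which is the weight of the block.

Two blocks can be joined when the final state of the first is the initial state of the second. In a bi-infinite chain of blocks of nonzero weight, every site is certified, so the resulting sequence lies in $X_{q,\rho}$. Its cuts are exactly the joints. Define the finite matrix
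\[
M(z)_{uv}=\sum_{\text{blocks from state }u\text{ to state }v}z^{\text{length}}\times\text{weight}.
\]

Consider $Z_n$ for $X_{q,\rho}$. For each sequence on whose orbit $c>0$, expand the $n$ factors $G$ by Eq.~(\ref{eq:split}). This gives a sum over $n$-periodic labelings. Let $Z_n'$ be the total contribution of the labelings that have a cut, and put $E_n=Z_n-Z_n'$. Such a labeled sequence is a closed chain of blocks with one marked site in its first block. Therefore $\sum_nZ'_nz^n=\operatorname{tr}[zM'(z)(1-M(z))^{-1}]$, and as formal power series
\begin{equation}\label{eq:factor}
F=\det(1-M(z))\,\exp\Big(-\sum_{n\ge1}E_n\frac{z^n}{n}\Big).
\end{equation}

Let $W_n$ be the sum of the absolute weights of all blocks of length $n$. Let $Q_n$ be the sum of $\prod_{j=0}^{n-1}|G(\sigma^js)|$ over the $n$-periodic $s\in X_{q,\rho}$ that have $c(\sigma^js)\le B'e^{-n/\ell}$ for some $j$.

\begin{proposition}\label{prop:key}
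For large $L$, and uniformly for $(q,\rho,\beta,p)$ near $(p_*,0,0,p_*)$,
\[
\sum_n(W_n+|E_n|+Q_n)(R_1z_*)^n\le C .
\]
\end{proposition}

\begin{proof}
It suffices to bound each of the three quantities by $C\exp[n(P_*+4\delta-\alpha_*/\ell)]$. For $Q_n$, sum over the $n$ choices of $j$ and apply Lemma~\ref{lem:count} with the single window $I(j,n/\ell)$. This also bounds the part of $E_n$ coming from orbits on which $c$ vanishes.

It remains to treat blocks of length $n\ge2$ and $n$-periodic labeled sequences without a cut. In both cases long windows cover the half-integers, either inside the block or on the circle $\mathbb R/n\mathbb Z$. Choose a minimal subcover $I(j_i,k_i)$, $1\le i\le m$. Say that a window has type I if $k_i=\kappa(\sigma^{j_i}s)$, and type II if $k_i$ is larger. If some $k_i$ exceeds $\lceil n/\ell\rceil$, then $m=1$, and we record $\lceil n/\ell\rceil$ in its place. The centers, recorded levels and types form the \emph{skeleton}.

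By minimality each half-integer lies in at most two of the windows. A window of length $\ell k\ge3$ contains at least $2\ell k/3$ half-integers. Hence $m\le1+3n/(\ell L)$ and $\sum k_i\le1+3n/\ell$, and the number of skeletons with $m$ windows is at most
\[
2^m\binom nm\binom{\lfloor1+3n/\ell\rfloor}{m}.
\]
For any constant $C_2$ that is independent of $L$, the sum of $C_2^{m+1}$ over all skeletons is therefore $O(e^{\delta n})$ once $L$ is large.

Fix a skeleton and sum over the labels. By Eq.~(\ref{eq:split}), each site contributes at most $e^{2\delta}g$. A center of type II contributes at most $Ce^{-k_i}g$. At a center of type I, Eq.~(\ref{eq:kappa}) forces $c(\sigma^{j_i}s)\le B'e^{-k_i}$. For a block, $s$ is here any element of $X_{q,\rho}$ that carries its word. Both statements remain true if the levels are lowered.

We claim that, after lowering the levels if necessary, the windows lie in the closure of an interval $T$ of length $n$ and their union has length at least $n-m-1$. For a block take $T=[t,t+n)$. The union has at most $m$ components and contains $n-1$ half-integers, which gives the bound. On the circle, if some point is interior to no window, cut the circle there and argue in the same way. Otherwise multiply all levels by the largest factor $\vartheta<1$ for which the open windows fail to cover the circle. The closed windows still cover it, and we cut at a point that is interior to none. This proves the claim.

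Let $U_{\rm I}$ and $U_{\rm II}$ be the unions of the windows of each type. The product of $e^{-k_i}$ over type II is at most $e^{-|U_{\rm II}|/\ell}$. Applying Lemma~\ref{lem:count} to the windows of type I, we bound the contribution of the skeleton by
\[
4^{m_0}C^{m+1}\exp\Big(n(P_*+3\delta)-\frac{\gamma|U_{\rm I}|}{\ell\bar\chi}-\frac{|U_{\rm II}|}{\ell}\Big)
\le4^{m_0}C_2^{m+1}e^{n(P_*+3\delta-\alpha_*/\ell)} .
\]
The factor $4^{m_0}$ counts the symbols of a block outside $T$, and $C_2$ does not depend on $L$. Summing over the skeletons completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Eq.~(\ref{eq:factor}) and Proposition~\ref{prop:key}, $F$ is holomorphic and uniformly bounded for $|z|<R_1z_*$. This holds also for small $\rho>0$.

Let $\beta,p$ be real and put $z'=e^{-P(X_q,\phi+\beta\psi)}$. Since $Z_n\le\Theta_n$, the function $F_q$ has no zero in $|z|<z'$. We claim that $F_q(z')=0$ whenever $z'<R_1z_*$. For $\rho>0$ and large $N$, the set $X_{q,\rho}$ contains all sequences whose words of length $N$ occur in $X_q$. These form a subshift of finite type containing $X_q$. So the series $\sum Z_nz^n/n$ for $X_{q,\rho}$ has radius of convergence at most $z'$. Its coefficients are nonnegative, so by Pringsheim's theorem the corresponding $F$ has a zero in $(0,z']$. As $\rho\downarrow0$, each $Z_n$ eventually equals its value for $X_q$, and the uniform bound gives locally uniform convergence to $F_q$. Hence $F_q$ has a zero in $[0,z']$, which must be $z'$.

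In particular $z_*$ is a zero at the base point. Its order is bounded in App.~\ref{app:order}.

(b) Given $q\ne q'$, let $N=\lfloor-\ell\log|q-q'|\rfloor$. Suppose that a sequence of period $n\le N$ belongs to exactly one of $X_q$ and $X_{q'}$. At the parameter where it is admissible, some site has $0\le c\le B'|q-q'|\le B'e^{-n/\ell}$. Therefore $|Z_n(q)-Z_n(q')|\le Q_n(q)+Q_n(q')$. Put
\[
\tilde F=F_{q'}\exp\Big(\sum_{n\le N}\big(Z_n(q')-Z_n(q)\big)\frac{z^n}{n}\Big).
\]
By Proposition~\ref{prop:key}, the exponential factor is uniformly bounded above and below for $|z|<R_1z_*$. Thus $\tilde F$ is bounded and has the same zeros as $F_{q'}$. Moreover $\tilde F$ and $F_q$ agree to order $N$ at $z=0$. The Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
|\tilde F-F_q|\le CR^{-N}\le C'|q-q'|^\alpha\qquad\text{for }|z|\le z_*R_1/R .
\end{equation}

Choose a closed disc $D$ centered at $z_*$, inside $0<|z|<z_*R_1/R$, that contains no other zero of $F_{p_*}(\cdot,0,p_*)$. Apply Rouch\'e's theorem first for the change in $(\beta,p)$, and then with Eq.~(\ref{eq:schwarz}) for $q'=p_*$. For small $r$, every $F_q$ has exactly one zero in $D$ and is uniformly bounded below on $\partial D$. The zero equals $(2\pi i)^{-1}\oint_{\partial D} z\,\partial_zF_q/F_q\,dz$. So it is holomorphic in $(\beta,p)$, and a small uniform change of $F_q$ moves it by a proportional amount. Eq.~(\ref{eq:schwarz}) now gives $|z_q-z_{q'}|\le C|q-q'|^\alpha$. Cauchy's estimate in $\beta$ transfers these properties to $\cA$.

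For real $\beta,p$ the zero $z_q$ is real by symmetry. Hence $z'\le z_q$, and $z'$ is a zero by the claim in (a). Lemma~\ref{lem:count} with $m=0$ shows that $P(X_q,\phi+\beta\psi)\le P_*+o(1)$ as $r\to0$. So $z'\in D$ for small $r$, and $z'=z_q$.

(c) On $D$ we have $|F_q^N-F_q|\le CR^{-N}$. The argument in (b) gives $|\cA^N-\cA|\le CR^{-N}$, so $\cA^N$ is bounded uniformly in $N$ and $q$. Apply Cauchy's estimates to $\epsilon\mapsto\cA^N(p_0+\epsilon(q-p_0),q)$ on the disc $|\epsilon|\le r/(2|q-p_0|)$, whose radius exceeds $2$. This bounds the Taylor remainder at $\epsilon=1$ by the second term of Eq.~(\ref{eq:error}).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Notes on the Hypotheses}

For the Lozi family and $p\in\Omega$, put
\[
\lambda=\frac{|a|+\sqrt{|a|^2-4|b|}}2,\qquad\theta=\frac{|b|}\lambda,\qquad\bar\lambda=\frac{|a|+\sqrt{|a|^2+4|b|}}2 .
\]
Then $\theta<1<\lambda\le\bar\lambda$. The local expansion rate is the continued fraction $J(s,p)$ defined by
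\begin{equation}\label{eq:J}
J(s)=a+\frac{s_0s_{-1}b}{J(\sigma^{-1}s)},\qquad|J|\ge\lambda .
\end{equation}
For real parameters with $a>0$, its product around a cycle is the modulus $|\Lambda_\omega|$ of the expanding eigenvalue. We take $\phi=-\log J$ and $\psi=A(x_0,x_{-1})$, where $A$ is a real polynomial. Then $F_q(z,\beta,q)$ is the usual dynamical zeta function of Ref.~\cite{CaoLan}.

App.~\ref{app:complex} proves two facts at every real $p_*$ with $a>1+|b|$. First, (H1) and (H2) hold with any exponents
\begin{equation}\label{eq:exponents}
0<\chi_+<\log\lambda,\qquad0<\chi_-<\log(1/\theta),\qquad\bar\chi>\log\bar\lambda .
\end{equation}
Second, $d=0$ unless a periodic orbit meets the fold, which happens only on countably many algebraic curves. On those curves such an orbit has several symbolic names. Their weights are included in $Q_n$, so omitting them changes $F$ only by a nonvanishing holomorphic factor.

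The choice $\phi=0$ is also allowed. Theorem~\ref{thm:main}(a) then continues the Artin--Mazur zeta function beyond its disc of convergence, for every Lozi map with $a>1+|b|$, positive entropy and no periodic orbit on the fold.

\subsection{The 2-dimensional Model}

Consider Misiurewicz's parameter region~\cite{Mis}, together with its tent-map edge and its crisis edge:
\[
\cM=\{(a,b):\ b\ge0,\ \ \sqrt2\,a>2+b,\ \ 2a+b\le4\}.
\]
It contains the segment $(1.85-0.05\epsilon,\,0.3+0.1\epsilon)$, $0\le\epsilon\le1.6$, studied in Ref.~\cite{CaoLan}. For $q\in\cM$ define $R(q)$ by
\begin{equation}\label{eq:R}
\log R(q)=\frac{\log\lambda-d\log2}{\log\bar\lambda}\left(\frac1{\log\lambda}+\frac1{\log(1/\theta)}\right)^{-1},
\end{equation}
with $1/\log(1/\theta)=0$ when $b=0$.

\begin{theorem}\label{thm:lozi}
Let $q\in\cM$. Then $d\le1/2$ and $R(q)>1$, and the following holds.

(a) The function $\prod_\omega(1-z^{n_\omega}/|\Lambda_\omega|)$ extends holomorphically to $|z|<R(q)$ and has a simple zero at $z=1$.

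(b) All conclusions of Theorem~\ref{thm:main} hold at $p_*=q$, with $z_*=1$ and any $1<R<R(q)$.

(c) The initial points with a bounded forward orbit form a set of positive area. For almost every such point, the time average of $A$ equals $\cA(q,q)$.
\end{theorem}

The proof is in App.~\ref{app:lozi}. It shows that $P_*=0$ and that only one equilibrium state is counted in Theorem~\ref{thm:main}(a).

\subsection{The Tent Map as a Limit and as a Base Point}

At $b=0$ and $d=0$, Eq.~(\ref{eq:R}) gives $R(q)=a$. This radius cannot be enlarged. Indeed, let $a\in(\sqrt2,2)$ be transcendental. The critical point is then not periodic, so $d=0$. In the variable $t=z/a$ the zeta function is $\prod_\omega(1-t^{n_\omega})$, a series with integer coefficients. It vanishes at $t=1/a$, so it is not a polynomial, and it diverges for $|t|>1$. For almost every $a$ the circle $|z|=a$ is in fact a natural boundary~\cite{Dahlqvist}.

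The radius $r$ in Theorem~\ref{thm:main} comes from compactness. An explicit range is obtained by expanding the numerator and the denominator of the average separately. As the base point we take the full tent map $(2,0)$. For $q\in\cM$ put $p(\epsilon)=(2,0)+\epsilon\,(q-(2,0))$, and let
\[
u_N(\epsilon)=\partial_\beta F^N_q(1,0,p(\epsilon)),\qquad v_N(\epsilon)=\partial_zF^N_q(1,0,p(\epsilon)).
\]
Let $\hat u_N,\hat v_N$ be their Taylor polynomials of degree $3N$ about $\epsilon=0$, evaluated at $\epsilon=1$.

\begin{corollary}\label{cor:global}
For every $q\in\cM$ and $1<R<R(q)$,
\[
\hat u_N/\hat v_N=\cA(q,q)+O\left(R^{-N}+N(27/32)^N\right).
\]
\end{corollary}

\begin{proof}
The inequalities defining $\cM$ imply $b<1/2$ and
\[
0\le2-a+b<2-\sqrt2+(1-1/\sqrt2)\,b<3/4 .
\]
Hence $p(\epsilon)\in\Omega$ for $|\epsilon|\le4/3$, and $u_N,v_N$ are holomorphic there. The coefficient of $z^n$ in $F_q$ is a sum of at most $2^n$ products of cycle weights, because $\prod_\omega(1-z^{n_\omega})=1-2z$ for the full shift. At $\beta=0$ each product has modulus at most $1$, and its derivative in $\beta$ is $O(n)$. Thus $|u_N|,|v_N|\le CN2^N$ on this disc. The Taylor remainders at $\epsilon=1$ are therefore $O(N2^N(3/4)^{3N})=O(N(27/32)^N)$.

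By Theorem~\ref{thm:lozi}, $u_N(1)$ and $v_N(1)$ approximate $\partial_\beta F_q$ and $\partial_zF_q\ne0$ at $(1,0,q)$ with error $O(R^{-N})$. The quotient of these two derivatives is $\cA(q,q)$.
\end{proof}

The only input needed from the target is its list of admissible cycles. All derivatives are taken at the full tent map.

\section{Summary}\label{sec:summary}

We have shown that perturbation theory with a frozen grammar converges without any truncation of the set of cycles. Close approaches to the fold are exponentially costly, so an infinite pruning rule reduces to a finite renewal matrix, uniformly in the target. For Lozi maps this gives exponential convergence of the cycle expansion to the natural average throughout $\cM$, and a convergent expansion from a single base point.

Several questions remain open. We do not know whether the radius (\ref{eq:R}) is optimal for $b>0$. The results do not decide whether the diagonal $\cA(q,q)$ is differentiable there. Maps with a smooth fold, such as the logistic and H\'enon maps, are not covered, because they lack the uniform hyperbolicity required by (H1).

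\appendix

\section{Counting Words Near the Pruning Front}\label{app:count}

We prove Lemma~\ref{lem:count}. Choose $N$ so large that $\Theta_N(X_*,\phi_*)\le e^{N(P_*+\delta)}$, and that no $s\in X_*$ has more than $(d+\delta)N$ zeros among $x_0,\dots,x_{N-1}$. As $(q,\rho)\to(p_*,0)$, every limit of elements of $X_{q,\rho}$ lies in $X_*$. By compactness there are $\eta>0$ and a neighborhood, with $\rho<\eta/2$, in which two things hold. Every word of length $N$ in $X_{q,\rho}$ occurs in $X_*$. Also, among any $N$ consecutive sites of any $s\in X_{q,\rho}$, at most $(d+\delta)N$ have $|x_j|\le\eta$. The first property and submultiplicativity give
\begin{equation}\label{eq:free}
\Theta_t(X_{q,\rho},\phi_*)\le Ce^{t(P_*+\delta)}\qquad\text{for all }t .
\end{equation}

Put $D_i=[j_i,j_i+k_i/\bar\chi)\subset T$. Suppose that $s,s'\in Y$ first differ, within $T$, at a site $j\in D_i$ with $j>j_i$. They have the same symbol at $j_i$, so $|x_{j_i}(s)-x_{j_i}(s')|\le B'e^{-k_i}$. By (H2),
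\[
|x_j(s)-x_j(s')|\le Ce^{\bar\chi(j-j_i)-k_i}.
\]
Since $s_jx_j(s)\ge-\rho$ and $s_jx_j(s')\le\rho$, it follows that $|x_j(s)|\le\rho+Ce^{\bar\chi(j-j_i)-k_i}$. This is at most $\eta$, except at a bounded number of sites at the right end of $D_i$.

Now consider $t$ consecutive sites in $D_i$, and fix all symbols of $T$ to their left. The continuations allowed by $Y$ form a binary tree. By the previous paragraph, each path in the tree meets at most $(d+\delta)t+C$ branchings. So there are at most $C2^{(d+\delta)t}$ continuations, and their total weight is at most
\begin{equation}\label{eq:forced}
C2^{(d+\delta)t}e^{t\max\phi_*}\le Ce^{t(P_*+\delta-\gamma)} .
\end{equation}

The endpoints of the $D_i$ divide $T$ into at most $2m+1$ runs. Each run is inside some $D_i$ or disjoint from $D_*=\bigcup D_i$. Choose the symbols from left to right, using Eq.~(\ref{eq:forced}) on runs of the first kind and Eq.~(\ref{eq:free}) on the others. The components of $D_*$ start at integers, so $D_*$ contains at least $|D_*|$ sites. The sum in the lemma is thus at most $C^{2m+1}e^{n(P_*+\delta)-\gamma|D_*|}$.

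Finally, let $[\xi,\xi+y)$ be a component of $D_*$. If it contains $D_i$, then $k_i\le\bar\chi y$. Since $\bar\chi\ge\chi_+$, we get
\[
I(j_i,k_i)\subset[\,\xi-\bar\chi y/\chi_-,\ \xi+\bar\chi y/\chi_+\,],
\]
an interval of length $\ell\bar\chi y$. Summing over the components gives $|\bigcup_iI(j_i,k_i)|\le\ell\bar\chi|D_*|$, which proves the lemma.

\section{The Order of the Leading Zero}\label{app:order}

Take $q=p=p_*$ and $\rho=\beta=0$, so that all weights are nonnegative. Form the graph whose vertices are the states and whose edges are the blocks of positive weight. Then $\det(1-M)$ is the product of $\det(1-M_\cC)$ over its strongly connected classes $\cC$. The determinant has no zero in $[0,z_*)$, so each $M_\cC(z_*)$ has spectral radius at most $1$. Call $\cC$ \emph{dominant} if this radius equals $1$. By the Perron--Frobenius theorem, the leading eigenvalue of a dominant class is simple and has positive derivative in $z$. Hence the order of the zero $z_*$ is the number of dominant classes. We attach to each of them a different equilibrium state.

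Let $(e_u)$ be the positive right eigenvector of $M_\cC(z_*)$. From the state $u$, choose a block of length $n$ and weight $w$ leading to $v$ with probability $z_*^nw\,e_v/e_u$. This is an irreducible Markov renewal process, and its lengths have exponential tails by Proposition~\ref{prop:key}. Its stationary version is an ergodic random labeled sequence. Let $\mu_\cC$ be the law of its symbols. The label $k_0$ is at most $L+n/\ell$, where $n$ is the length of the block containing $0$, so it has finite mean. By Eq.~(\ref{eq:kappa}), $|x_0|>Be^{-k_0}$. Thus $\log|x_0|$ is integrable.

Let $\mathcal E_n$ be the event that there are cuts in both $[-\sqrt n,0]$ and $[n,n+\sqrt n]$. Its probability tends to $1$. Fix cuts $t<t'$ and a word on $(t-m_0,t'+m_0)$. Summing over the labels with Eq.~(\ref{eq:split}), the probability of these data is at most $Cz_*^{t'-t}\prod_{t<j<t'}g(\sigma^js)$, for any $s$ carrying the word. Now sum over $t$, $t'$ and the symbols outside $[0,n)$. For each word $u$ on $[0,n)$ and each $s\in[u]$ we obtain
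\[
\Pr(\mathcal E_n\text{ and }u)\le\exp\left(S_n\phi_*(s)-nP_*+O(\sqrt n)\right).
\]
The entropy of the word on $[0,n)$ is therefore at least
\[
\mathbb E\left[\mathbf 1_{\mathcal E_n}(nP_*-S_n\phi_*)\right]-O(\sqrt n)=n\Big(P_*-\int\phi_*\,d\mu_\cC\Big)-o(n).
\]
So $\mu_\cC$ is an equilibrium state.

It remains to see that $s$ determines $\cC$ almost surely. The minimal labeling $k_j=\kappa(\sigma^js)$ depends only on $s$ and has positive weights. Every cut of a labeling with positive weights is also a cut of the minimal one. For $\mu_\cC$-almost every $s$, the minimal labeling is thus a path in the graph that visits $\cC$ infinitely often in both directions. Such a path stays in $\cC$. Hence different dominant classes give mutually singular measures.

\section{Extension of the Lozi Dynamics to Complex Parameters}\label{app:complex}

For $p\in\Omega$, the map $x_j\mapsto s_j(1+bx_{j-1}-x_{j+1})/a$ is a contraction on bounded sequences. Its fixed point is the formal orbit. It is holomorphic in $p$ and bounded by $1/(|a|-1-|b|)$.

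We use the following comparison principle. If $|a||e_j|\le|e_{j+1}|+|b||e_{j-1}|$ for $m<j<n$, then
\begin{equation}\label{eq:compare}
|e_j|\le|e_n|\lambda^{j-n}+|e_m|\theta^{j-m}\qquad(m\le j\le n).
\end{equation}
Indeed, the right side satisfies the hypothesis with equality, since $\lambda$ and $\theta$ are the roots of $t^2-|a|t+|b|$. The left side minus the right side is nonpositive at both ends, and it cannot have a positive interior maximum because $|a|>1+|b|$.

Apply Eq.~(\ref{eq:compare}) to the difference of two formal orbits whose symbols agree on a window. This gives (H1) for $x_0$ and $\psi$, with the exponents (\ref{eq:exponents}). The maps $J\mapsto a\pm b/J$ preserve $\{|J|\ge\lambda\}$ and contract it by the factor $\theta/\lambda$. So Eq.~(\ref{eq:J}) has a unique solution, holomorphic on $\Omega$, and $|J-a|\le\theta$. This gives (H1) for $\phi=-\log J$ near $p_*$.

For (H2), let $e_i=x_i(s)-x_i(s')$. Eq.~(\ref{eq:compare}) on the past gives $|e_{-1}|\le|e_0|+Ce^{-k}$. For $0\le i<j$ we have $|e_{i+1}|\le|a||e_i|+|b||e_{i-1}|$, and hence $|e_j|\le\bar\lambda^{j+1}\max(|e_0|,|e_{-1}|)$.

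At a real parameter, call a segment \emph{unstable} if $|dy|\le|dx|/\lambda$ along it, and measure its length along the $x$ axis. While its points share their symbols, the ratios $-s_j\,dx_{j+1}/dx_j$ obey the recursion (\ref{eq:J}) and are at least $\lambda$. So the $n$th image is again unstable, and for every $s$ that starts with these $n$ symbols,
\begin{equation}\label{eq:stretch}
C^{-1}e^{-S_n\phi(s)}\le|dx_n/dx_0|\le Ce^{-S_n\phi(s)} .
\end{equation}

Suppose that $d>0$. A limit of empirical measures then gives an invariant measure with positive mass on $\{x_0=0\}$. Almost every such point returns to the fold, say $x_n=0$. Given $x_0=0$ and the intermediate symbols, $x_n$ is an affine function of $x_1$ with nonzero slope. So $x_1$ takes only countably many values, and the induced $f$-invariant measure has an atom at some $(x_1,0)$. This point is periodic, and its orbit meets the fold. For each periodic $s$, the function $x_0(s,p)$ is rational in $p$ and behaves like $s_0/a$ as $a\to\infty$. Its zero set is therefore contained in an algebraic curve.

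\section{The Natural Measure of the Lozi Map}\label{app:lozi}

We prove Theorem~\ref{thm:lozi}. Fix $q=(a,b)\in\cM$, and write $X=X_q$ and $P(\beta)=P(X,\phi+\beta\psi)$. Let $\cK$ be the compact set of points $(x_0(s),x_{-1}(s))$ with $s\in X$. Put $\nu=b/\bar\lambda$, so that $a=\bar\lambda-\nu$. The definition of $\cM$ gives $b<1/2$ and $\lambda>\sqrt2$.

\emph{Step 1: hits of the fold.} On $\cK$ we have $x_{j+1}\le1+bx_{j-1}$, so $x_j\le1/(1-b)$. If $(0,y)\in\cK$, then $a|y|=1+bx_{-2}\le1/(1-b)$. Moreover
\[
\nu(1+\bar\lambda)=\nu+b<\tfrac12\left(1+\tfrac1{\sqrt2}\right)<\tfrac{5}{4\sqrt2}<a(1-b),
\]
where the last inequality uses $a>(2+b)/\sqrt2$. It follows that
\begin{equation}\label{eq:fold}
\nu|y|<\frac1{1+\bar\lambda}\quad\text{and}\quad1+by>\frac1{1+\bar\lambda}\qquad\text{for }(0,y)\in\cK .
\end{equation}
The second bound excludes two consecutive zeros. Thus $d\le1/2$, and $R(q)>1$ because $\lambda>\sqrt2$.

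\emph{Step 2: a volume estimate.} Let $H$ be the set of points on a given horizontal line that have a bounded forward orbit. These orbits are uniformly bounded, since $a|x_j|\le1+|x_{j+1}|+b|x_{j-1}|$. Limits of their shifts are bounded full orbits. So for each $N$ there is a time after which all words of length $N$ in their itineraries occur in $X$.

By Eq.~(\ref{eq:stretch}), the points of $H$ with $n$ given first symbols have length at most $Ce^{S_n\phi(s)}$, for any $s$ that starts with those symbols. By Eq.~(\ref{eq:compare}), their Birkhoff sums of $A$ equal $S_n\psi(s)+O(1)$. Submultiplicativity now gives, for real $\beta$ and any $\delta>0$,
\begin{equation}\label{eq:volume}
\int_H\exp\Big(\beta\sum_{j=0}^{n-1}A\circ f^j\Big)dx\le C_{\beta,\delta}\,e^{n(P(\beta)+\delta)} .
\end{equation}

For $b>0$ and $2a+b<4$ in $\cM$, Misiurewicz~\cite{Mis} proved that the triangle with vertices $Z,f(Z),f^2(Z)$ is mapped into itself. Here $Z=(1/(1-\nu),0)$ is the point where the unstable line of the fixed point with $x>0$ meets the horizontal axis. By continuity the same holds on the edge $2a+b=4$, where the triangle is still nondegenerate. For $b=0$ the strip $|x|\le1$ is mapped into itself. So the points with a bounded forward orbit have positive area, and Eq.~(\ref{eq:volume}) gives $P(0)\ge0$. Hence $\gamma\ge\log\lambda-d\log2>0$, and Theorem~\ref{thm:main}(a) applies.

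\emph{Step 3: equilibrium states are smooth on unstable segments.} Let $\mu$ be an ergodic equilibrium state for which $\log|x_0|$ is integrable. At least one exists by Theorem~\ref{thm:main}(a). Let $U(s)$ be the set of endpoints $(x'_0,x'_{-1})$ of bounded backward orbits with $s_jx'_j\ge0$ for $j<0$. It depends only on the past of $s$. By Eq.~(\ref{eq:compare}), these orbits have the form
\[
x_j'=x_j(s)+t\xi_j,\qquad \xi_0=1,\qquad \xi_{j+1}=-s_jJ(\sigma^js)\,\xi_j .
\]
Thus $U(s)$ is an unstable segment.

Its length is almost surely positive, since $|\xi_j|\le\lambda^{-|j|}$ for $j<0$, while $\log|x_j|=o(|j|)$ by the ergodic theorem. It is also almost surely finite. Indeed $h(\mu)=P(0)+\int\log J\,d\mu>0$, so almost every past contains a symbol $s_j=1$. The constraints at $j$ and $j-1$ then bound $t$ on opposite sides.

The fraction of $U(s)$ on which the next symbol is $s_0$ equals
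\[
\pi(s)=\frac{|U(\sigma s)|}{J(s)\,|U(s)|}.
\]
The coboundary $\log|U\circ\sigma|-\log|U|$ is bounded above, so the ergodic theorem shows that its integral is zero. Since $h(\mu)$ is the conditional entropy of $s_0$ given the past, Jensen's inequality gives
\[
h(\mu)\le-\int\log\pi\,d\mu=\int\log J\,d\mu .
\]
Equality holds only if $\pi$ is the conditional law of $s_0$. Because $P(0)\ge0$, we conclude that $P(0)=0$ and that equality holds.

Given the past, the future under $\mu$ is therefore the itinerary of a uniformly distributed point of $U(s)$. The relative lengths $\prod_{j<n}\pi(\sigma^js)$ tend to zero almost surely, so the itinerary determines that point. Consequently there is a segment $U\subset\cK$ on which almost every point has an itinerary that is generic for $\mu$. The same is true of its forward images.

\emph{Step 4: the images approach a fixed segment.} Let $V\subset\cK$ be an unstable segment. Unless both $V$ and $f(V)$ meet the fold, $f^2(V)$ consists of at most two segments, one of which has length at least $\lambda^2|V|/2$. Since $\lambda^2>2$ and $\cK$ is bounded, some image of $U$ contains a segment $V$ for which both meet the fold. Then $f(V)$ contains a segment from $(1+by_0,0)$ to $(0,y_1)$, where $(0,y_0)$ and $(0,y_1)$ lie in $\cK$.

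By Eq.~(\ref{eq:fold}), this segment crosses the line $x-\nu y=1/(1+\bar\lambda)$ at an interior point with $x>0$. This is the stable line of the fixed point with $x>0$. On it the map acts by $x\mapsto1/(1+\bar\lambda)+\nu x$, so the crossing point stays in $x>0$ and converges to the fixed point. Near the fixed point $f$ is affine. Hence later images of $U$ contain segments that converge to a fixed piece $S_\infty$ of its unstable line.

\emph{Step 5: uniqueness.} Let $\mu$ and $\mu'$ be two measures as in Step 3. By Step 4 there are unstable segments $S,S'\subset\cK$ arbitrarily close to $S_\infty$, over the same interval of the $x$ axis, on which almost every itinerary is generic for $\mu$ and for $\mu'$ respectively.

Fix $\theta_1\in(\theta,1)$. Call a point of $S$ \emph{good} if $|x_j|>\eta\theta_1^j$ for all $j\ge0$. By Eq.~(\ref{eq:stretch}), the remaining points have length at most
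\[
C\eta\sum_j\theta_1^j\,\Theta_j(X,\phi)\le C'\eta ,
\]
because $P(0)=0$. Fix $\eta$ so that this is less than a quarter of the length of $S$. This choice does not depend on how close $S$ and $S'$ are. There is then a set $E$ of good generic points in the middle half of $S$, with positive length and diameter less than $\eta/10$. Let $y_c$ be the height of one of them.

Take $(x,y)\in E$, and solve Eq.~(\ref{eq:rec}) for $j\ge0$ with the same symbols and with $x'_{-1}=y'$. The contraction in App.~\ref{app:complex} gives a unique bounded solution. By Eq.~(\ref{eq:compare}), it satisfies $|x_j'-x_j|\le\theta^{j+1}|y'-y|$. The points $(x_0',y')$ form a straight line with $|dx|\le\theta|dy|$. For $|y'-y_c|\le\eta/2$ they have the same itinerary as $(x,y)$ and never hit the fold.

Different points of $E$ have different itineraries, so their lines are disjoint on this range. The horizontal gap between two of the lines is then an affine function of $y'$ without zeros. It therefore varies by a factor of at most $3$ on $|y'-y_c|\le\eta/4$. If $S'$ is close enough to $S$, all the lines meet $S'$ in that smaller range. They are uniformly transverse to $S$ and $S'$, so sliding along them is a bi-Lipschitz map from $E$ into $S'$. Its image has positive length and consists of points whose itineraries are generic for $\mu$. Hence $\mu=\mu'$.

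\emph{Step 6: conclusion.} By Theorem~\ref{thm:main}(a), the zero $z_*=1$ is simple. Letting the exponents (\ref{eq:exponents}) approach their limits gives parts (a) and (b) of Theorem~\ref{thm:lozi}. In particular $P(\beta)=\beta\cA(q,q)+O(\beta^2)$.

Apply Chebyshev's inequality to Eq.~(\ref{eq:volume}), with a small $\beta$ of either sign. The points of $H$ whose $n$-step average of $A$ differs from $\cA(q,q)$ by more than a fixed amount have exponentially small length. The Borel--Cantelli lemma and Fubini's theorem give part (c).

\end{document}
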